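\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\del}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}

\begin{document}

\title{Smooth Lagrangian fibrations over fanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
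\pagestyle{plain}

\begin{abstract}
We show that the Weinstein manifold which Gammage--Shende associate with a fanifold is the quotient of a cotangent bundle by a closed Lagrangian family of lattices of varying rank. Hence their stratified torus fibration extends to a globally smooth, complete integrable system without critical points. This strengthens a theorem of Morimura, whose system is integrable on each piece of a filtration. For closed fanifolds with polytopal strata, we identify the base with the SYZ base of the mirror and the lattices with the first cohomology of the mirror fibers, as predicted by Gammage--Shende.
\end{abstract}

\maketitle

\section{Introduction}
Homological mirror symmetry \cite{Kon} matches the Fukaya category of one space with the category of coherent sheaves on another. The Strominger--Yau--Zaslow (SYZ) proposal \cite{SYZ} explains such pairs by dual torus fibrations over a common base $B$. Away from singular fibers, the symplectic side is modeled on $T^*B/\Lambda$, where $\Lambda$ is a local system of lattices \cite{Dui}. Producing a fibration on the whole symplectic manifold is usually difficult.

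At the large volume limit, Gammage--Shende \cite{GS} organize mirror pairs by fanifolds. A fanifold is a stratified subset $\Phi$ of an $n$-manifold $\cM$ whose geometry normal to each stratum $S$ is that of a fan $\Sigma_S$. It determines a union $\bfT(\Phi)$ of toric varieties. They construct the mirror of $\bfT(\Phi)$ by attaching one handle after another.

\begin{theorem}[{\cite[Theorem 4.1]{GS}}] \label{thm:GS}
For every fanifold $\Phi$ there are a Weinstein manifold $\bfW(\Phi)$, a conic Lagrangian $\bL(\Phi)$ containing its skeleton, and a map $\pi \colon \bL(\Phi) \to \Phi$ with the following property. For a stratum $S$ of codimension $d$ we have $\pi^{-1}(S) \cong T^d \times S$, and near this subset the pair $(\bfW(\Phi), \bL(\Phi))$ is symplectomorphic to $(T^*T^d \times T^*S, \bL(\Sigma_S) \times S)$. Here $\bL(\Sigma_S)$ is the FLTZ Lagrangian.
\end{theorem}

They expected $\pi$ to extend to an SYZ fibration on $\bfW(\Phi)$ \cite[Remark 4.5]{GS}. The strongest result in this direction known to us is due to Morimura \cite[Theorem 1.2]{Mor1}. He extends $\pi$ to a filtered stratified fibration onto $\Phi$ which is homotopic to a \emph{filtered stratified} integrable system, the homotopy being trivial when all normal fans are complete. Such a system is a continuous map which is integrable over each piece of the handle filtration separately. It is not asserted to be smooth across the pieces, even for complete fans, and its construction involves contracting cylindrical ends. We prove that a single smooth Lagrangian submersion exists for every fanifold.

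\begin{theorem} \label{thm:main}
Let $\Phi \subset \cM$ be a fanifold and $n = \dim \cM$. There are
\begin{itemize}
\item an $n$-manifold $B$ which contains a neighborhood of $\Phi$ in $\cM$ and deformation retracts onto $\Phi$,
\item a closed Lagrangian submanifold $\Lambda \subset T^*B$, \'etale over $B$, which meets each cotangent fiber in a discrete subgroup, and
\item an exact symplectomorphism $\bfW(\Phi) \cong T^*B/\Lambda$,
\end{itemize}
such that the induced map $\varpi \colon \bfW(\Phi) \to B$ satisfies the following conditions.
\begin{itemize}
\item[(1)] It is a smooth surjective submersion with connected Lagrangian fibers. Functions pulled back from $B$ Poisson commute and have complete Hamiltonian flows.
\item[(2)] It restricts to $\pi$ on $\bL(\Phi)$, which is the image of the union of the conormal bundles of the strata.
\item[(3)] The base is a disjoint union of locally closed, possibly empty, subsets $B_S$ indexed by the strata. If $S$ has codimension $d$, then over $B_S$ the map $\varpi$ is a fiber bundle with fiber $T^d \times \bR^{n-d}$.
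\item[(4)] If all normal fans are complete, then $B = \Phi$.
\end{itemize}
\end{theorem}

Composing with a retraction $B \to \Phi$ gives, as in \cite{Mor1}, an extension of $\pi$ with values in $\Phi$, and this extension is homotopic to $\varpi$. Morimura observes that his extension need not be $C^1$. In fact no choice would be, so the enlargement of the base in Theorem \ref{thm:main} is necessary.

\begin{theorem} \label{thm:sharp}
The map $\pi$ extends to a $C^1$ map $\bfW(\Phi) \to \cM$ with image in $\Phi$ if and only if the support of every normal fan is a linear subspace. In that case it has a smooth extension $\bfW(\Phi) \to \Phi$ along which functions pull back to Poisson commuting functions.
\end{theorem}

Dividing each toric component of $\bfT(\Phi)$ by its compact torus gives the $B$-side fibration $\mu \colon \bfT(\Phi) \to \Psi$. In \cite[Section 1]{GS}, the SYZ picture is taken to suggest that $R^1\mu_*\bZ$ embeds in $T^*\Psi$ and that the mirror is the quotient. Assuming that suitable moment polytopes glue, Morimura constructs a second fibration, with base $\Psi$ \cite[Theorem 1.3]{Mor1}. Its fibers $T^d \times T^*S$ are not Lagrangian unless $S$ is a point. We show that $\varpi$ itself realizes the prediction, without any choice of polarization of $\bfT(\Phi)$.

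\begin{theorem} \label{thm:SYZ}
Let $\Phi$ be a closed fanifold which is polytopal in the sense of Definition \ref{dfn:polytopal}. Then the data in Theorem \ref{thm:main} can be chosen so that there is a homeomorphism $B \cong \Psi$ which takes each $B_S$ to the stratum dual to $S$ and identifies $\Lambda$ with $R^1\mu_*\bZ$. For the resulting smooth structure on $\Psi$ we have
\begin{align*}
\bfW(\Phi) \cong T^*\Psi / R^1\mu_*\bZ.
\end{align*}
In particular, points of $\bfT(\Phi)$ correspond bijectively to fibers of $\varpi$ equipped with a $U(1)$-local system.
\end{theorem}

This applies to $\Sigma \cap S^n$ for any fan $\Sigma \subset \bR^{n+1}$, whose mirror is the toric boundary of the toric variety of $\Sigma$.

We do not glue fibrations on the handles. We choose a vector field on $\cM$ which is the Euler field in the directions normal to every stratum, and spread the integral normal coordinates along its flow. Their differentials form $\Lambda$. The main point is that a period tends to infinity wherever the rank of $\Lambda$ drops, so that $T^*B/\Lambda$ is Hausdorff. A uniqueness theorem then identifies this quotient with $\bfW(\Phi)$.

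Several ingredients have precedents. Period lattices whose rank drops describe the noncritical locus of singular torus fibrations \cite{Gro, CM}. Conormal bundles modulo lattices underlie the toric case \cite{FLTZ}. Section \ref{sec:flow} uses Conley's method of repellers \cite{Con}. Uniqueness of symplectic neighborhoods is known for arboreal skeleta \cite{AEN}, and Lemma \ref{lem:swindle} is a relative form of the Mazur-type argument used in \cite{EG, Cou}. Lagrangian fibrations of a different kind, with compact and possibly singular fibers, are constructed on certain affine varieties in \cite{EM}.

We work with ordinary fans and do not treat stacky ones. As in \cite{GS}, $\bfW(\Phi)$ is a complete Liouville manifold without boundary. The version with boundary in \cite{Mor1} contains the same neighborhood of $\bL(\Phi)$; see \cite[Section 3.2]{Mor2}.

\section{Fanifolds}
\subsection{Normal coordinates}
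A fanifold $\Phi$ is a closed subset of an $n$-manifold $\cM$, regarded as a germ, with finitely many smooth contractible strata. We write $\Phi^k$ for the union of the strata of dimension at most $k$. Cones are relatively open, and $|\Sigma|$ is the support of a fan $\Sigma$. The definition \cite[Definition 2.4]{GS} provides the following data.
\begin{itemize}
\item[(F1)] For each stratum $S$ there are a lattice $M_S$, a rational fan $\Sigma_S$ in $M_{S,\bR} = M_S \otimes \bR$, and a submersion $\xi^0_S \colon U_S \to M_{S,\bR}$ on a neighborhood of $S$. The inverse images of $0$ and $|\Sigma_S|$ are $S$ and $\Phi \cap U_S$. The inverse image of a cone $\sigma$ is an open subset of a stratum $S_\sigma$. We write $\phi_S$ for the normal derivative of $\xi^0_S$ along $S$.
\item[(F2)] There are surjections $q_\sigma \colon M_S \to M_{S_\sigma}$, compatible with composition, which identify $(M_{S_\sigma}, \Sigma_{S_\sigma})$ with the quotient of $(M_S, \Sigma_S)$ by $\sigma$. The normal derivative of $q_\sigma \xi^0_S$ along $S_\sigma$ differs from $\phi_{S_\sigma}$ by an automorphism which tends to the identity as one approaches $S$.
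\item[(F3)] There are a smooth function $\rho$ on $\cM$, proper and bounded below on $\Phi$, and a constant $R$ such that $\rho|_S$ has no critical points in $\{\rho \geq R\}$ for any $S$.
\end{itemize}
Condition (F3) expresses that $\Phi$ is conical at infinity. The fanifold is \emph{closed} if it is compact, and then we take $\rho = 0$ and $R = 1$. We shrink $U_S$ whenever convenient. Different cones may give the same stratum $S_\sigma$.

\begin{definition}
A system of \emph{normal coordinates} is a family of submersions $\xi_S \colon U_S \to M_{S,\bR}$ as in (F1) such that
\begin{align} \label{eq:normal}
\xi_{S_\sigma} = q_\sigma \circ \xi_S \quad \text{as germs at every point of } \xi_S^{-1}(\sigma).
\end{align}
\end{definition}

This makes precise the compatible product charts used in the handle decomposition of $\Phi$ \cite[Remark 2.12]{GS}.

\begin{lemma}
Normal coordinates exist. If the maps $\xi^0_S$ satisfy \eqref{eq:normal} after restriction to $\Phi$, then we can take $\xi_S = \xi^0_S$ on $\Phi$.
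\end{lemma}
\begin{proof}
We construct $\xi_S$ by induction on $k = \dim S$, keeping $d\xi_S \circ \phi_S^{-1}$ as close to the identity as we wish. Near each lower stratum $S'$ the maps $q_\sigma \xi_{S'}$ with $S'_\sigma = S$ give a germ along $S$. These germs are compatible by \eqref{eq:normal} for the lower strata. A section of a sheaf over a closed subset extends to a neighborhood, so they define a germ $\zeta$ along $S \cap O$ for some neighborhood $O$ of $\Phi^{k-1}$. By (F2) and the induction hypothesis, its normal derivative is as close to $\phi_S$ as we wish after shrinking $O$. In particular, $\zeta$ and $\xi^0_S$ send each local stratum to the same cone. Put $\xi_S = \chi\zeta + (1-\chi)\xi^0_S$, where $\chi$ is supported in $O$ and equals $1$ near $\Phi^{k-1}$.

The normal derivative of $\xi_S$ is again close to $\phi_S$. Since cones are convex, on each normal slice $\xi_S$ is a local diffeomorphism of $(M_{S,\bR},0)$ which maps every cone $\sigma$ into itself. Near $0$ the image of $\sigma$ is open in $\sigma$, and it is closed in $\sigma$ because faces map into faces. Hence it is all of $\sigma$ near $0$, which gives (F1). Equation \eqref{eq:normal} and the last claim hold by construction.
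\end{proof}

We fix normal coordinates from now on.

\subsection{Realizations}
Let $\widehat{M}_S = M^\vee_{S,\bR}/M^\vee_S$. We write points of $T^*\widehat{M}_S \times T^*S$ as $(\theta, v, x, p)$ with $v \in M_{S,\bR}$, and use the symplectic form $d(v\,d\theta + p\,dx)$. The FLTZ Lagrangian is
\begin{align*}
\bL(\Sigma_S) = \bigcup_{\sigma \in \Sigma_S} \sigma^\perp \times \sigma \subset T^*\widehat{M}_S,
\end{align*}
where $\sigma^\perp$ is the subtorus $\widehat{M}_{S_\sigma} \subset \widehat{M}_S$ dual to $q_\sigma$. Given a smooth retraction $\pr_S \colon U_S \to S$, let $\iota_S$ be the inverse of $(\xi_S, \pr_S)$ near $S$.

All Liouville manifolds below are of finite type. We write $Z^t$ for the Liouville flow. The skeleton $\Core(W)$ is the compact invariant set which attracts every compact set under $Z^{-t}$.

\begin{definition} \label{dfn:realization}
A \emph{realization} of $\Phi$ is a Liouville manifold $W$ with a closed invariant subset $\bL \supset \Core(W)$ and an identification of sets
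\begin{align*}
\bL = \bigsqcup_S Y_S, \quad Y_S = \widehat{M}_S \times S,
\end{align*}
satisfying the following conditions. For each $S$ there are a retraction $\pr_S$ and a symplectic embedding $c_S$ of a neighborhood of the zero section in $T^*\widehat{M}_S \times T^*S$ into $W$ such that
\begin{itemize}
\item[(R1)] $c_S^{-1}(\bL)$ is the part of $\bL(\Sigma_S) \times S$ in this neighborhood;
\item[(R2)] on it, $c_S(\theta, v, x, 0) = (\theta, \iota_S(v,x)) \in Y_{S_\sigma}$ for $v \in \sigma$ and $\theta \in \sigma^\perp$.
\end{itemize}
We write $\pi \colon \bL \to \Phi$ for the projection.
\end{definition}

The only fact about $\bfW(\Phi)$ that we use is that $(\bfW(\Phi), \bL(\Phi), \pi)$ is a realization. Condition (R1) is part of Theorem \ref{thm:GS}. Condition (R2) comes from its proof and records how the handles are attached. Near $\sigma^\perp \times \sigma$, the handle of $S_\sigma$ is matched with $T^*\widehat{M}_S$ by a map which, on the Lagrangian, keeps the torus coordinate and reduces $v$ modulo the span of $\sigma$ \cite[Lemma 4.16]{GS}. The resulting charts and their restrictions to the Lagrangian are written out in \cite[Section 4]{Mor1}. We need no information on the gluing maps off $\bL(\Phi)$, nor on how the Liouville form is modified.

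\section{Euler flows} \label{sec:flow}
\subsection{Euler fields}
\begin{definition}
An \emph{Euler field} is a vector field $V$ on a neighborhood of $\Phi$ such that $V\xi_S = \xi_S$ near each stratum $S$ and $V\rho = 1$ on $\Phi \cap \{\rho \geq R\}$.
\end{definition}

\begin{lemma} \label{lem:Euler}
Euler fields exist. Given an Euler field $V$, a stratum $S$ and a compactly supported vector field $E$ on $S \cap \{\rho < R\}$, there is an Euler field which equals $V + E$ on $S$ and equals $V$ on the other strata of dimension at most $\dim S$.
\end{lemma}
\begin{proof}
Near $x \in S$ we can solve $V\xi_S = \xi_S$. If $\rho(x) \geq R$, we can also solve $V\rho = 1$, since $(\xi_S, \rho)$ is a submersion there. By \eqref{eq:normal} this local field satisfies the required equations near all strata meeting a neighborhood of $x$. The equations are affine in $V$, so a partition of unity gives an Euler field. For the second claim, extend $E$ to a field tangent to the fibers of $\xi_S$ with compact support in $U_S \cap \{\rho < R\}$, and add it to $V$.
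\end{proof}

Shrink $\cM$ and $U_S$ so that $V$ is defined on $\cM$ and $V\xi_S = \xi_S$ on $U_S$. The local flow $V^t$ preserves the strata. By (F3) it is complete on $\Phi$, and backward orbits in $\Phi$ are relatively compact.

Let $\cM_S$ be the set of points whose backward orbit is relatively compact in $\cM$ and has limit set in $S$. A backward orbit which stays in a compact subset of $U_S$ lies in $\cM_S$, since $\xi_S$ tends to $0$ along it. Let $\cM_{\leq k}$ be the union of the $\cM_S$ with $\dim S \leq k$. For $b \in \cM_S$ put $M_b = M_S$ and define a germ of a submersion at $b$ by
\begin{align*}
\xi_b = e^t\, \xi_S \circ V^{-t}, \quad t \gg 0.
\end{align*}
It is independent of $t$ and satisfies $\xi_{V^t b} \circ V^t = e^t \xi_b$. A point $b \in \cM_S$ lies in $\Phi$ if and only if $\xi_b(b) \in |\Sigma_S|$. If $x$ lies in a stratum $S'$, then transporting \eqref{eq:normal} along its orbit gives
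\begin{align} \label{eq:transport}
\xi_{S'} = q_\sigma \circ \xi_x \quad \text{as germs at } x, \text{ where } \xi_x(x) \in \sigma,
\end{align}
whenever $\xi_x$ is defined.

Let $K_S$ be the union of the compact invariant subsets of $S$. It contains the backward limit set of every point of $\cM_S$. For a compact neighborhood $Q \subset U_S$ of $K_S$, call $b \in \cM_S$ \emph{deep} if its backward orbit lies in $\Int Q$. Every orbit in $\cM_S$ contains deep points, and $\xi_b = \xi_S$ at them.

\begin{lemma} \label{lem:exit}
Let $S$ be a $k$-stratum.
\begin{itemize}
\item[(1)] The set $K_S$ is compact and lies in $\{\rho < R\}$. We have $S \subset \cM_S \cup \cM_{\leq k-1}$.
\item[(2)] Let $b$ be deep and $b_i \to b$. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] The backward orbit of every $b_i$ stays in $Q$.
\item[(b)] The largest times $t_i$ with $V^{-t}b_i \in Q$ for $0 \leq t \leq t_i$ are finite and tend to $\infty$, and $c_i = V^{-t_i}b_i$ converges to a point $c \in S \cap \cM_{\leq k-1}$.
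\end{itemize}
\item[(3)] The set $\cM_S \cup \cM_{\leq k-1}$ is open. For $b \in \cM_S$ and all $b'$ near $b$ we have $\xi_b = q \circ \xi_{b'}$ as germs at $b'$, where $q \colon M_{b'} \to M_b$ is one of the maps $q_\sigma$. It is the identity if $b' \in \cM_S$.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed by induction on $k$. Thus $\cM_{\leq k-1}$ is open and contains $\Phi^{k-1}$.

(1) The set $C = S \setminus \cM_{\leq k-1} = \bar{S} \setminus \cM_{\leq k-1}$ is closed and invariant. Backward orbits in it are relatively compact, so $C \subset \cM_S$. An orbit in $\Phi$ which meets $\{\rho \geq R\}$ escapes to infinity in forward time. Hence $K_S$ is the set of points of $C$ along whose orbit $\rho \leq R$. This set is compact and lies in $\{\rho < R\}$.

(2) If (a) fails for every subsequence, we may assume that all $t_i$ are finite and that $c_i \to c \in \del Q$. Since $b$ is deep, $t_i \to \infty$. Therefore $\xi_S(c_i) = e^{-t_i}\xi_S(b_i) \to 0$, so $c \in S$, and the forward orbit of $c$ stays in $Q$. If $c \in C$, then $c \in K_S \subset \Int Q$, a contradiction.

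(3) The claims are invariant under the flow, so we may assume that $b$ is deep. It suffices to check them along a subsequence of any sequence $b_i \to b$. In case (a) we have $b_i \in \cM_S$ and $\xi_{b_i} = \xi_S$. In case (b), for large $i$ we have $c_i \in \cM_{\leq k-1}$ and $\xi_c = q\,\xi_{c_i}$ by induction. Then $\xi_S = q_\sigma q\, \xi_{c_i}$ at $c_i$ by \eqref{eq:transport}. Flowing forward inside $Q$ gives $\xi_S = q_\sigma q\, \xi_{b_i}$ at $b_i$.
\end{proof}

Fix a Riemannian metric $g$ on $\cM$. We call $V$ \emph{slow} if $\cL_V g < g$ on $TS$ along $K_S$ for every $S$.

\begin{lemma}
Slow Euler fields exist.
\end{lemma}
\begin{proof}
Treat the strata in order of increasing dimension. By Lemma \ref{lem:Euler} we may multiply $V|_S$ by a positive function which is a small constant near $K_S$ and equals $1$ outside a compact subset of $S \cap \{\rho < R\}$. This changes neither $K_S$ nor the field on the strata already treated.
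\end{proof}

\subsection{The base}
Fix a slow Euler field. The open set $\cM_{\leq n}$ contains $\Phi$ and is preserved by the backward flow. Define $B$ as the increasing union
\begin{align*}
B = \varinjlim \big( \cM_{\leq n} \xrightarrow{V^{-1}} \cM_{\leq n} \xrightarrow{V^{-1}} \cdots \big).
\end{align*}
It is an $n$-manifold containing $\cM_{\leq n}$. The field $V$ extends to a complete field on $B$, and every backward orbit enters $\cM_{\leq n}$. The subset $\Phi$ is closed in $B$, being closed in each term of the union. We define $B_S$, $B_{\leq k}$ and $\xi_b$ as before, and Lemma \ref{lem:exit} remains valid. In particular $B_S$ is locally closed.

If all normal fans are complete, then $\Phi$ is open in $B$. Every backward orbit then enters $\Phi$, so $B = \Phi$.

\section{The cotangent model}
\subsection{The period lattice}
For $b \in B$ define
\begin{align*}
\Lambda_b = \{ d\langle m, \xi_b \rangle_b \mid m \in M_b^\vee \} \subset T^*_bB, \quad \Lambda = \bigcup_{b \in B} \Lambda_b.
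\end{align*}
By Lemma \ref{lem:exit}(3), the graph of $d\langle m, \xi_b \rangle$ lies in $\Lambda$ near $b$. Over $U_S$ let $\Lambda^S$ be the union of the graphs of $d\langle m, \xi_S \rangle$ for $m \in M_S^\vee$. By \eqref{eq:transport} we may shrink $U_S$ so that $\Lambda^S \subset \Lambda$. Since $q_\sigma$ is surjective, its dual has saturated image. Hence for $x \in S$ the conormal space $N^*_xS$ satisfies
\begin{align} \label{eq:saturated}
\Lambda_x \cap N^*_xS = \Lambda^S_x.
\end{align}

On $T^*B$ consider the primitive
\begin{align*}
\lambda = \lambda_{\mathrm{can}} - dH_V, \quad H_V(\alpha) = \alpha(V),
\end{align*}
of the canonical symplectic form. Its Liouville flow is $Z^t\alpha = e^t (V^{-t})^*\alpha$. It covers $V^t$ and preserves $\Lambda$ and each conormal bundle $N^*S$.

For a covector $\alpha$ over $U_S$ let $p(\alpha)$ be its restriction to $\ker d\xi_S$, and put
\begin{align*}
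h_S(\alpha) = |\xi_S|^2 + |p(\alpha)|^2.
\end{align*}
This function is invariant under translation by $\Lambda^S$, and its zero set is $N^*S$. The distribution $\ker d\xi_S$ is invariant under the flow. As $V$ is slow, we can fix $Q$ so small that $\cL_V g \leq g$ on $\ker d\xi_S$ over $Q$. Vectors in this distribution then grow at most like $e^{t/2}$. So along backward orbit segments over $Q$ we have
\begin{align} \label{eq:decay}
h_S(Z^{-t}\alpha) \leq e^{-t} h_S(\alpha).
\end{align}

\begin{lemma} \label{lem:closed}
Let $b_i \to b$ in $B$ and let $\alpha_i \in \Lambda_{b_i}$ be a bounded sequence. For all large $i$ we have $\alpha_i = d\langle m_i, \xi_b \rangle_{b_i}$ with $m_i \in M_b^\vee$.
\end{lemma}
\begin{proof}
Let $b \in B_S$. We proceed by induction on $k = \dim S$. The claim is invariant under the flow, so we may assume that $b$ is deep. Suppose that $\alpha_i \notin \Lambda^S$ along a subsequence. This excludes case (a) of Lemma \ref{lem:exit}, so we are in case (b). The covectors $\beta_i = Z^{-t_i}\alpha_i$ lie in $\Lambda_{c_i} \setminus \Lambda^S$, and $p(\beta_i) \to 0$ by \eqref{eq:decay}.

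The lattice $\Lambda^S$ is cocompact in the kernel of $p$. After subtracting elements of $\Lambda^S$ we may therefore assume that $\beta_i$ is bounded. Since $c \in B_{\leq k-1}$, the induction hypothesis gives $\beta_i = d\langle m_i, \xi_c \rangle$. The $m_i$ are bounded, so along a subsequence they equal a fixed $m$. In the limit, $d\langle m, \xi_c \rangle_c$ is conormal to $S$. Write $\xi_S = q_\sigma \xi_c$ as in \eqref{eq:transport}. Then $m$ vanishes on $\sigma$, so $m \in q_\sigma^\vee(M_S^\vee)$. Thus $\beta_i \in \Lambda^S$, a contradiction.
\end{proof}

By Lemma \ref{lem:closed}, near any point of $T^*_bB$ the set $\Lambda$ coincides with the union of the graphs of $d\langle m, \xi_b \rangle$, $m \in M_b^\vee$. So $\Lambda$ is a closed Lagrangian submanifold, \'etale over $B$. Hence
\begin{align*}
\bfX = T^*B/\Lambda
\end{align*}
is a Hausdorff manifold, $T^*B \to \bfX$ is a local diffeomorphism, and the projection $\varpi \colon \bfX \to B$ is a submersion. Translation by $df$ changes $\lambda$ by $d(f - Vf)$. This vanishes for $f = \langle m, \xi_b \rangle$, so $\lambda$ descends to $\bfX$ and has complete Liouville flow there.

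\begin{example}
Let $\Phi = \bR/2\pi\bZ$ have a single vertex at $x = 0$. Take $\xi = \tan(x/2)$ and $V = \sin x\, \del_x$. Then $\Lambda_x = \bZ\, d\tan(x/2)$ for $x \neq \pi$, and $\Lambda_\pi = 0$. The period tends to infinity as $x \to \pi$, where the circle fibers open up into a line. The quotient is the once-punctured torus, mirror to the nodal cubic.
\end{example}

\subsection{The Liouville structure}
Let $\bL \subset \bfX$ be the image of $\bigcup_S N^*S$. By \eqref{eq:saturated}, the map $(\theta, x) \mapsto [-\langle \theta, d\xi_S \rangle_x]$ identifies $Y_S = \widehat{M}_S \times S$ with the image of $N^*S$. Under this identification $\varpi|_{\bL} = \pi$.

\begin{lemma} \label{lem:charts}
The subset $\bL$ is closed. For every choice of retractions $\pr_S$ there are charts satisfying (R1) and (R2).
\end{lemma}
\begin{proof}
Define
\begin{align*}
c_S(\theta, v, x, p) = \big[ -\langle \theta, d\xi_S \rangle + \pr_S^*p \big] \in \varpi^{-1}(\iota_S(v,x)).
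\end{align*}
This is well defined as $\Lambda^S \subset \Lambda$. It is a local symplectomorphism because $d(-\theta\,dv + p\,dx) = d(v\,d\theta + p\,dx)$. By \eqref{eq:normal} it satisfies (R2) and maps $\bL(\Sigma_S) \times S$ onto $\bL$ over $U_S$. The projection $\bL(\Sigma_S) \to M_{S,\bR}$ is proper. So $\pi$ is proper, and $\bL$ is closed.

On the zero section $c_S$ is injective and proper over $S$, hence an embedding. It is therefore an embedding on some neighborhood $O$ of the zero section. After shrinking $U_S$, the part of $\bL(\Sigma_S) \times S$ over $U_S$ lies in $O$. Restricting $O$ to $U_S$ gives (R1).
\end{proof}

\begin{lemma} \label{lem:Liouville}
The pair $(\bfX, \lambda)$ is a Liouville manifold with $\Core(\bfX) \subset \bL$. Hence $(\bfX, \bL)$ is a realization of $\Phi$.
\end{lemma}
\begin{proof}
By \eqref{eq:decay}, every backward orbit over $B_S$ approaches the compact set $\pi^{-1}(K_S)$. Let $O$ be a relatively compact open neighborhood of $\bigcup_S \pi^{-1}(K_S)$. By compactness there is $T$ such that every point of $\bar{O}$ returns to $O$ at some backward time in $[1,T]$. So $N = \bigcup_{0 \leq t \leq T} Z^{-t}\bar{O}$ is compact, is preserved by the backward flow, and absorbs every compact set. Thus $\bigcap_{t \geq 0} Z^{-t}N$ is a compact invariant set attracting all compact sets. Such a set has a proper smooth Lyapunov function which is strictly monotone along all other orbits \cite{Wil}. A sublevel set is a Liouville domain with completion $\bfX$.

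Let $x \in \Core(\bfX)$, let $\Omega$ be its forward limit set, and put $b = \varpi(x)$. Take the least $k$ such that $\varpi(\Omega)$ meets $B_{\leq k}$. As $\Omega$ is compact and invariant, it contains a point $y \in \pi^{-1}(K_S)$ with $\dim S = k$. Choose $T_i \to \infty$ with $Z^{T_i}x \to y$. Let $s_i \geq 0$ be minimal such that $V^tb \in Q$ for $s_i \leq t \leq T_i$. By \eqref{eq:decay}, the points $Z^{s_i}x$ are represented by covectors over $Q$ on which $h_S$ tends to $0$.

Suppose that $s_i \to \infty$. Lemma \ref{lem:exit}(2), applied to $V^{T_i}b \to \pi(y)$, shows that $V^{s_i}b$ accumulates at a point of $B_{\leq k-1}$. That point lies in $\varpi(\Omega)$, contrary to the choice of $k$. So a subsequence of $s_i$ converges to some $s$. Modulo $\Lambda^S$, a subsequence of the above covectors converges to a point of $N^*S$. Hence $Z^sx \in Y_S$, and $x \in \bL$.
\end{proof}

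\section{Proof of Theorem \ref{thm:main}}
We show that every realization is isomorphic to $(\bfX, \bL)$, first near the Lagrangian and then globally. Hamiltonian fields are defined by $\iota_{X_H}\omega = dH$.

\subsection{Gluing of charts}
\begin{lemma} \label{lem:soft}
Let $Y$ be a manifold and $L \subset T^*Y$ a closed conic subset containing the zero section. Let $Y' \subset Y$ be open, and let $A \subset Y'$ be closed in $Y$. If $G$ is a germ along $Y'$ of a symplectomorphism of $T^*Y$ fixing $L$ pointwise, then there is such a germ along $Y$ which agrees with $G$ near $A$.
\end{lemma}
\begin{proof}
Let $m_s$ be fiberwise multiplication by $s$, and put $G_s = m_s^{-1} G m_s$. Write $G(y,\eta) = (y', \eta')$. Since $G$ is symplectic and fixes the zero section, $\del\eta'/\del\eta$ is the identity there. So $G_s$ extends smoothly to $s = 0$ with $G_0 = \mathrm{id}$. Each $G_s$ is symplectic and fixes $L$ pointwise. On a fiberwise star-shaped neighborhood of $Y'$, the isotopy is generated by Hamiltonians $H_s$ vanishing on the zero section. We have $dH_s = 0$ along $L$, and then $H_s = 0$ on $L$ because $L$ is conic. Take a function $\chi$ on $Y$ which is supported in $Y'$ and equals $1$ near $A$. Then $d(\chi H_s) = 0$ along $L$, and the time-one flow of $\chi H_s$ is the required germ.
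\end{proof}

\begin{lemma} \label{lem:germ}
Let $(W, \bL_W)$ be a realization of $\Phi$ with Liouville form $\lambda_W$. The tautological bijection $\bL \to \bL_W$ extends to a symplectomorphism $f$ between neighborhoods. Moreover, $\lambda_W - f_*\lambda = du$ near $\bL_W$ for a function $u$ vanishing on $\bL_W$.
\end{lemma}
\begin{proof}
Let $c'_S$ be the charts of $W$, and let $c_S$ be the charts of Lemma \ref{lem:charts} for the same retractions. By (R1) and (R2), $c'_S c_S^{-1}$ extends the bijection near $Y_S$. In particular the bijection is a homeomorphism.

Suppose that a local symplectomorphism $f$ extends it on a neighborhood $O$ of $\pi^{-1}(\Phi^{k-1})$. Choose a smaller open neighborhood $O_1$ with $\bar{O}_1 \subset O$. For each $k$-stratum $S$, apply Lemma \ref{lem:soft} to
\begin{align*}
G = (c'_S)^{-1} f c_S, \quad L = \bL(\Sigma_S) \times S, \quad Y' = Y_S \cap O, \quad A = Y_S \cap \bar{O}_1,
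\end{align*}
and call the result $G'$. The germs of $c'_S G' c_S^{-1}$ along $Y_S$ and of $f$ along $O_1 \cap \pi^{-1}(\Phi^k)$ agree on overlaps. They define a germ along the closed set $\pi^{-1}(\Phi^k)$, which completes the induction. The final map restricts to a homeomorphism $\bL \to \bL_W$, so it is an embedding near $\bL$.

On a dense open subset of $Y_S$, the set $\bL_W$ coincides locally with the Lagrangian submanifold $Y_S$. The Liouville field is tangent to it there, so $\lambda_W$ pulls back to zero on $Y_S$. The same holds for $\lambda$. In the chart $c'_S$, each point of $\bL_W$ is joined to $Y_S$ by a ray inside some $Y_{S_\sigma}$. Hence local primitives of the closed form $\lambda_W - f_*\lambda$ are locally constant on $\bL_W$. Normalized to vanish there, they glue to $u$.
\end{proof}

\subsection{From germs to completions}
\begin{lemma} \label{lem:swindle}
For $j = 0,1$ let $(W_j, \lambda_j)$ be a Liouville manifold and $L_j \supset \Core(W_j)$ a closed invariant subset. Let $f \colon O_0 \to O_1$ be a symplectomorphism of open neighborhoods of these subsets with $f(L_0) = L_1$. Suppose that $\lambda_1 - f_*\lambda_0 = du$ with $u|_{L_1} = 0$. Then there is an exact symplectomorphism $W_0 \to W_1$ which agrees with $f$ on $L_0$.
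\end{lemma}
\begin{proof}
Let $D_j$ be the set of points whose backward orbit lies in $O_j$. It contains $L_j$, and it is open because the skeleton attracts compact sets. The maps
\begin{align*}
f_t = Z_1^t \circ f \circ Z_0^{-t} \colon Z_0^t(O_0) \to Z_1^t(O_1)
\end{align*}
are exact symplectomorphisms taking $L_0$ to $L_1$. This family is generated by $(Z_1^t)_*(Z_1 - f_*Z_0)$, the Hamiltonian field of $H_t = e^t u \circ Z_1^{-t}$. Note that $H_t$ vanishes on $L_1$.

\emph{Step 1.} Let $t < t'$ and let $K$ be compact with $Z_0^{-t}K \subset D_0$. We claim that some exact symplectomorphism $\psi$ of $W_1$ satisfies $\psi f_t = f_{t'}$ on $K \cup L_0$.

The isotopy $e_s = f_s f_t^{-1}$, $t \leq s \leq t'$, is defined near $A_0 \cup L_1$, where $A_0 = f_t(K)$. If $L_1$ is compact, it suffices to cut off $H_s$. In general we cut off twice in order to obtain complete flows. Take a proper function $\varrho \geq 0$ on $W_1$, and put $A_i = L_1 \cap \{r_i \leq \varrho \leq r_i + 1\}$ for $i \geq 1$. The isotopy of $L_1$ is proper. So if the $r_i$ grow fast enough, the tracks $\bigcup_s e_s(A_i)$, $i \geq 0$, have a locally finite family of disjoint compact neighborhoods. Choose cutoffs $\chi_s$ which are supported in these neighborhoods and in the domain of $H_s$, and which equal $1$ near all $e_s(A_i)$.

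The flow $\alpha_s$ of $\chi_sH_s$ is complete and agrees with $e_s$ near all $A_i$. It also preserves $L_1$. Indeed, along $L_1$ its generator is $\chi_s X_{H_s}$, and $X_{H_s}$ is a difference of two fields whose flows preserve $L_1$. By Bony's criterion \cite{Bon}, a smooth field preserves a closed set if and only if it is orthogonal to all exterior normals of the set, and this is a pointwise linear condition.

The isotopy $\alpha_s^{-1}e_s$ is generated by a Hamiltonian which vanishes near all $A_i$. It therefore preserves the compact sets $L_1 \cap \{\varrho \leq r_1\}$ and $L_1 \cap \{r_i + 1 \leq \varrho \leq r_{i+1}\}$. Cut off its Hamiltonian in disjoint compact neighborhoods of these sets. This gives a complete flow $\beta_s$ which agrees with $\alpha_s^{-1}e_s$ on $A_0 \cup L_1$. Take $\psi = \alpha_{t'}\beta_{t'}$.

\emph{Step 2.} Put $N = D_0 \cap f^{-1}(D_1)$. Call a pair $(G, K)$ \emph{good} if it satisfies the following conditions.
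\begin{itemize}
\item $G = \psi f_t \varphi$ for some $t$, where $\varphi$ and $\psi$ are exact symplectomorphisms of $W_0$ and $W_1$ preserving $L_0$ and $L_1$.
\item $G = f$ on $L_0$.
\item $K$ is compact and $Z_0^{-t}\varphi(K) \subset N$.
\end{itemize}
The pair $(f, \emptyset)$ is good. If $(G,K)$ is good, then $(G^{-1}, G(K))$ is good for $f^{-1}$.

Let $(G,K)$ be good and $K' \supset K$ compact. Since $N$ is a neighborhood of $\Core(W_0)$, there is $t' > t$ with $Z_0^{-t'}\varphi(K') \subset N$. Step 1 gives $\psi'$ with $\psi' f_t = f_{t'}$ on $\varphi(K) \cup L_0$. Put $G' = \psi (\psi')^{-1} f_{t'} \varphi$. Then $(G', K')$ is good and $G' = G$ on $K$.

Apply this extension alternately to $G$ and to its inverse. We obtain good pairs $(G_i, K_i)$ such that $G_{i+1} = G_i$ on $K_i$, the interiors of the $K_i$ exhaust $W_0$, and the $G_i(K_i)$ exhaust $W_1$. The limit is a symplectomorphism equal to $f$ on $L_0$. It is exact because every loop lies in some $K_i$.
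\end{proof}

\subsection{The integrable system}
By Lemmas \ref{lem:Liouville}, \ref{lem:germ} and \ref{lem:swindle}, every realization of $\Phi$ admits an exact symplectomorphism to $\bfX$ which is the tautological bijection on the Lagrangians. We apply this to $\bfW(\Phi)$ and transport $\varpi$. This gives condition (2) of Theorem \ref{thm:main}, and (4) was shown in Section \ref{sec:flow}.

The fibers $T^*_bB/\Lambda_b$ are connected and Lagrangian. The Hamiltonian flow of $F \circ \varpi$ is fiberwise translation by multiples of $dF$. It is complete and preserves $\varpi$, which gives (1). By Lemma \ref{lem:exit}(3), over $B_S$ the set $\Lambda$ is the constant lattice $M_S^\vee$ in a trivial rank $d$ subbundle of $T^*B$. This gives (3).

It remains to see that $B$ deformation retracts onto $\Phi$. Locally $\Phi$ is the product of a fan and a ball, so it is an absolute neighborhood retract, and some neighborhood deforms into $\Phi$ relative to $\Phi$. Lift compact subsets of $B$ to $\bfX$ by the zero section. Lemma \ref{lem:Liouville} then shows that the backward flow, which preserves $\Phi$, carries each of them into that neighborhood. Hence the inclusion $\Phi \subset B$ is a weak equivalence. For a closed pair of absolute neighborhood retracts this implies the claim. \qed

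\begin{remark}
The proof also shows that all realizations built on the given normal coordinates are exact symplectomorphic, compatibly with $\bL$ and $\pi$. We do not claim that the symplectomorphism preserves the Liouville forms.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
Suppose that $\bar{\pi}$ is a $C^1$ extension with image in $\Phi$. Fix $x \in S$ and put
\begin{align*}
r(v) = \xi_S\big(\bar{\pi}(c_S(0, v, x, 0))\big)
\end{align*}
for $v$ near $0$ in $M_{S,\bR}$. This map takes values in $|\Sigma_S|$, and by (R2) it is the identity on $|\Sigma_S|$. As $|\Sigma_S|$ is a closed cone, the linear map $dr_0$ has the same two properties. So $|\Sigma_S|$ is the image of $dr_0$, a linear subspace.

Conversely, if all supports are linear, then each component of $\Phi$ is a closed submanifold of $B$. A continuous retraction $B \to \Phi$ can be deformed to equal a tubular projection near $\Phi$, and then smoothed relative to $\Phi$. Its composition with $\varpi$ is the required extension. \qed

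\section{SYZ picture}
\subsection{The dual stratified space}
In this section $\Phi$ is closed. We regard $\bfT(\Phi)$ as a topological space, glued from the complex toric varieties of the fans $\Sigma_S$ along the closed embeddings given by the maps $q_\sigma$ \cite[Section 3]{GS}. By means of $-\log|\cdot|$, the quotient of the toric variety of $\Sigma_S$ by its compact torus is
\begin{align*}
\overline{M}_S = \bigsqcup_{\sigma \in \Sigma_S} M_{S,\bR}/\langle \sigma \rangle.
\end{align*}
It is covered by the charts $\Hom(\sigma^\vee \cap M_S^\vee, \bR \cup \{\infty\})$ with the topology of pointwise convergence. Gluing these quotients gives a proper map
\begin{align*}
\mu \colon \bfT(\Phi) \to \Psi = \bigsqcup_S M_{S,\bR}.
\end{align*}
We call $M_{S,\bR}$ the stratum \emph{dual} to $S$. The fiber of $\mu$ over any of its points is $M_S \otimes U(1)$. The quotient map $\bigsqcup_S \overline{M}_S \to \Psi$ is closed with finite fibers, so $\Psi$ is Hausdorff. Positive real numbers act on $\Psi$ by scaling.

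Define $\kappa \colon B \to \Psi$ by $\kappa(b) = \xi_b(b)$. Then $\kappa \circ V^t = e^t\kappa$.

\begin{lemma} \label{lem:continuous}
Let $b_i \to b$ in $B$. After passing to a subsequence, there are a stratum $S'$ and a cone $\sigma \in \Sigma_{S'}$ such that $b_i \in B_{S'}$, $\xi_b = q_\sigma\xi_{b_i}$ at $b_i$, and $\xi_{b_i}(b_i)$ converges in $\overline{M}_{S'}$ to the point $\xi_b(b)$ of $M_{S',\bR}/\langle \sigma \rangle$. In particular $\kappa$ is continuous.
\end{lemma}
\begin{proof}
Let $b \in B_S$ be deep. We proceed by induction on $\dim S$. In case (a) of Lemma \ref{lem:exit} take $S' = S$ and $\sigma = 0$. In case (b), the induction hypothesis for $c_i \to c$ gives $S'$ and a cone $\sigma_1$. By \eqref{eq:transport}, $\xi_c(c)$ lies in $\sigma/\sigma_1$ for a cone $\sigma$ having $\sigma_1$ as a face, and $\xi_S = q_\sigma\xi_{c_i}$ at $c_i$. Thus $\xi_b = q_\sigma \xi_{b_i}$ at $b_i$.

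Let $m \in \sigma^\vee \cap M_{S'}^\vee$. If $m$ vanishes on $\sigma$, then $\langle m, \xi_{b_i}(b_i) \rangle = \langle m, \xi_b(b_i) \rangle$ tends to $\langle m, \xi_b(b) \rangle$. Otherwise $\langle m, \xi_{c_i}(c_i) \rangle$ has a limit in $(0, \infty]$. Then $\langle m, \xi_{b_i}(b_i) \rangle = e^{t_i}\langle m, \xi_{c_i}(c_i) \rangle$ tends to $\infty$.
\end{proof}

\subsection{Polytopal fanifolds}
\begin{definition} \label{dfn:polytopal}
A closed fanifold is \emph{polytopal} if for each stratum $S$ there are a compact convex polytope $P$ and a smooth immersion $P \to \cM$ which maps the interior diffeomorphically onto $S$ and every open face diffeomorphically onto a stratum.
\end{definition}

\begin{lemma} \label{lem:sink}
A polytopal fanifold has an Euler field for which each $K_S$ is a single zero $o_S$, with linearization $-1$ on $T_{o_S}S$. Such a field is slow.
\end{lemma}
\begin{proof}
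Suppose that the claim holds for the strata of dimension less than $\dim S > 0$. The field $V$ lifts to a field on $P$ tangent to all faces. Let $\ell_j \geq 0$ be affine functions defining the facets $F_j$.

The function $V\ell_j$ vanishes on $F_j$, so $d(V\ell_j) = a_j\, d\ell_j$ along $F_j$ with $a_j$ continuous. On $P$ the distance to $F_j$ is $O(\ell_j)$. By Taylor's formula, $V\ell_j/\ell_j$ extends continuously to $P$ with value $a_j$ on $F_j$. At a zero of $V$ in $\del P$ this extension equals $1$ if the zero lies in $F_j$, since the linearization is the identity normal to the strata. It equals $0$ otherwise. Hence $a = \sum_j V\ell_j/\ell_j$ is positive at the finitely many zeros in $\del P$. Choose a smooth function $\tilde{a} \leq a$ on $P$ with the same property.

Every backward orbit in $\del P$ converges to one of these zeros. So each point of $\del P$ has a backward orbit segment over which the integral of $\tilde{a}$ exceeds $1$. By compactness these segments can be taken of bounded length. Concatenating them, we find $T$ with $\int_0^T \tilde{a} \circ V^{-t}dt > 0$ on $\del P$. Define a proper function on $S$ by
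\begin{align*}
F = -\sum_j \log \ell_j + \frac{1}{T}\int_0^T (T-t)\, \tilde{a} \circ V^{-t}\,dt.
\end{align*}
Integration by parts gives
\begin{align*}
VF = \tilde{a} - a - \frac{1}{T}\int_0^T \tilde{a} \circ V^{-t}\,dt,
\end{align*}
which is negative near $\del P$.

Fix an interior point $o_S$ and let $E(x) = o_S - x$. The second summand of $F$ is smooth on $P$, and $E\log\ell_j = \ell_j(o_S)/\ell_j - 1$. So $EF$ tends to $-\infty$ at $\del P$. Choose $C$ such that $VF$ and $EF$ are negative on $\{F > C\}$. By Lemma \ref{lem:Euler} we may replace $V|_S$ by $\chi E + (1-\chi)V$, where $0 \leq \chi \leq 1$ has compact support and equals $1$ near $\{F \leq C\}$. The new field decreases $F$ on $\{F > C\}$. Looking at the maximum of $F$ on $K_S$, we find $K_S \subset \{F \leq C\}$. The field equals $E$ there, so $K_S = \{o_S\}$. Finally $\cL_Vg = -2g$ on $T_{o_S}S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SYZ}}
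Use the field of Lemma \ref{lem:sink}. The zero $o_S$ is hyperbolic, and $B_S$ is its unstable manifold. The map $\kappa \colon B_S \to M_{S,\bR}$ is equivariant and is a local diffeomorphism at $o_S$, so it is bijective. By Lemma \ref{lem:continuous}, $\kappa \colon B \to \Psi$ is a continuous bijection.

To show that $\kappa^{-1}$ is continuous, let $y_i \to y$ in some $\overline{M}_S$, and let $b_i \in B$ correspond to $y_i$. Since $\Psi$ is Hausdorff, it suffices to show that no subsequence of $b_i$ leaves every compact set. Suppose that one does, and let $N$ be a compact neighborhood of $\Phi$ in $B$. The backward orbit of $b_i$ first meets $N$ at a point $c_i = V^{-t_i}b_i \in \del N$, and $t_i \to \infty$. We may assume that $c_i \to c \in \del N$.

Choose a chart, given by a cone $\sigma$, which contains $y$. For each $m \in \sigma^\vee \cap M_S^\vee$ the sequence $\langle m, y_i \rangle$ is bounded below. So a subsequence of $e^{-t_i}y_i$ converges to a point of $\Hom(\sigma^\vee \cap M_S^\vee, [0,\infty])$. This set maps into $\bigsqcup_{S'} |\Sigma_{S'}| \subset \Psi$. Since $\kappa(c_i)$ is the image of $e^{-t_i}y_i$, the point $\kappa(c)$ lies in the support of a normal fan. Hence $c \in \Phi$, contradicting $c \in \del N$. Thus $\kappa$ is a homeomorphism.

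As $\mu$ is proper, the stalk of $R^1\mu_*\bZ$ at $\kappa(b)$ is
\begin{align*}
H^1(M_b \otimes U(1), \bZ) = M_b^\vee \cong \Lambda_b.
\end{align*}
Let $b \in B_S$ and $m \in M_b^\vee$. The local branches of $\bfT(\Phi)$ along $\mu^{-1}(\kappa(b))$ are indexed by the pairs $(S', \sigma)$ with $S'_\sigma = S$. The characters $q_\sigma^\vee m$ on these branches glue to a nowhere vanishing function. It represents the local section of $R^1\mu_*\bZ$ through $m$, whose value on the open part of the branch $(S', \sigma)$ is thus $q_\sigma^\vee m$. By Lemma \ref{lem:continuous}, the local section $d\langle m, \xi_b \rangle$ of $\Lambda$ has the same values. So the isomorphisms of stalks form an isomorphism of sheaves, and Theorem \ref{thm:main} gives $\bfW(\Phi) \cong T^*\Psi/R^1\mu_*\bZ$.

Finally, the fiber $\varpi^{-1}(b)$ has fundamental group $\Lambda_b = M_b^\vee$. Its $U(1)$-local systems are therefore classified by $M_b \otimes U(1) = \mu^{-1}(\kappa(b))$. \qed

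\end{document}
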